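# Non-maximally entangled states outperform every maximally entangled state in dilaton black hole background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two observers who each hold $n$ Dirac modes of frequency $\omega$ outside a Garfinkle-Horowitz-Strominger (GHS) dilaton black hole of temperature $T_H$, and we optimize over their initial state. We find the largest fully entangled fraction exactly. At every nonzero temperature it exceeds that of all maximally entangled inputs by a factor exponential in $n$. The advantage persists under entanglement distillation. With one-way communication it holds at every nonzero temperature, and as $T_H/\omega\to0$ the best maximally entangled inputs lose twice as much of the ideal rate as the optimal inputs. For $\omega\ge21T_H$, a non-maximally entangled input needs no communication to yield more entanglement than any maximally entangled input yields with unlimited two-way communication.

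## I. Introduction

Different entanglement measures can rank the same mixed states in opposite orders, so a claim that one state is the better resource should be tied to a task. The fully entangled fraction fixes the fidelity of standard teleportation [1]. The distillable entanglement is the rate at which local operations and classical communication (LOCC) can extract nearly perfect Bell pairs [2].

Horizons degrade fermionic entanglement [3], and for the GHS black hole [4] the degradation grows with the dilaton [5]. Following work in Schwarzschild spacetime [6], Yang, Cheng and Li [7] studied the states $\alpha|00\rangle+\sqrt{1-\alpha^2}|11\rangle$. They found that $\alpha^2=1/3$ retains more concurrence than $\alpha^2=1/2$ when $\omega/T_H<\ln(2+2\sqrt2)$. A related effect occurs for negativity [8]. The concurrence comparison is confined to one family, however: the Bell state $(|01\rangle+|10\rangle)/\sqrt2$ saturates the general bound of Ref. [9], so no input retains more concurrence [10]. For other single-pair measures, non-maximal inputs are known to be better under one-sided damping [11] and under two-sided noise [10,12]. In particular, Varela *et al.* [10] gave an example for the negativity and teleportation fidelity of one damped pair. These results leave two questions open. Does the advantage survive against arbitrary maximally entangled states of many modes? Does it survive optimal distillation?

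We answer both, the second within a stated range when communication is two-way. First, we maximize the fully entangled fraction for every $n$, over all inputs and over maximally entangled inputs [Eq. (7)]. Second, we determine the optimal one-way distillation rate and show that maximal entanglement doubles the low-temperature loss [Eqs. (10) and (14)]. Third, we bound the two-way rate of all maximally entangled inputs and obtain a strict gap [Eqs. (22) and (23)]. The recent relative-entropy bound for amplitude damping [13] is too large to give this gap. Our argument uses the anticommutation relations of the field.

Section II sets up the multimode Hawking channel, Sec. III derives the three results, and Sec. IV concludes.

## II. Quantization of a multimode Dirac field in dilaton black hole

In natural units, the GHS black hole of mass $M$ and dilaton $D<M$ has the metric
$$ds^2=-\frac{r-2M}{r-2D}dt^2+\frac{r-2D}{r-2M}dr^2+r(r-2D)d\Omega^2 \tag{1}$$
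and temperature $T_H=1/[8\pi(M-D)]$. We adopt the single-mode approximation of Ref. [7], in which the Kruskal states of each mode are
$$|0\rangle_{\rm Kr}=\sqrt\eta\,|0\rangle_{\rm out}|0\rangle_{\rm in}+\sqrt p\,|1\rangle_{\rm out}|1\rangle_{\rm in},\qquad |1\rangle_{\rm Kr}=|1\rangle_{\rm out}|0\rangle_{\rm in}. \tag{2}$$
Here $p=1/(e^{\omega/T_H}+1)\in(0,\frac12)$ and $\eta=1-p$.

Alice and Bob each hold $n$ modes of frequency $\omega$, spanning a Fock space of dimension $d=2^n$. Their exterior modes are $A,B$ and the interior partners are $\bar A,\bar B$. For $J\subseteq\{1,\dots,n\}$, let $a_J^\dagger$ be the ordered product of the creation operators in $J$, let $a_J$ be its adjoint, and let $\hat N$ be the number operator. Tracing out the interior gives each observer the Kraus operators
$$L_J=p^{|J|/2}\,\eta^{(n-\hat N)/2}\,a_J^\dagger . \tag{3}$$

Equation (2) is a beam splitter for holes: a hole remains outside with transmissivity $\eta$ and becomes an interior excitation with transmissivity $p$. Transmissivities multiply under composition. A register obtained with transmissivity $mt$ can be split isometrically into $m$ registers of transmissivity $t$.

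Fermionic signs enter in two places.

(a) We treat the two laboratories as ordinary tensor factors. On inputs of definite total parity, anticommutation between them replaces Bob's $L_J$ by $\pm L_J(-1)^{|J|\hat N}$. Up to sign, this is conjugation by the local unitary $(-1)^{\hat N(\hat N-1)/2}$, so it changes none of our optima.

(b) Dephasing the parity of a register commutes with the channels above and changes entropies by at most $\ln2$. In entropy estimates we do this tacitly and omit $O(1)$ terms. Reduced states then have no sign ambiguity, and strong subadditivity holds [14]. If the modes are grouped into blocks and each block parity is dephased, the signs between blocks drop out. The channel is then an ordinary tensor power of the block channel.

## III. Fully entangled fraction and distillable entanglement for different types of initial states in dilaton black hole

Write a pure input as $|X\rangle=\sum_{ij}X_{ij}|i\rangle|j\rangle$. It is maximally entangled (ME) if $X=V/\sqrt d$ with $V$ unitary, and we then call it $|\Phi_V\rangle$. The unitary $V$ may couple the modes in any way. Logarithms are natural, and $h$ is the binary entropy.

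For two families of matrices $u_J,v_J$ of the same shape, we will use
$$\sum_{J,J'}|{\rm tr}(u_Jv_{J'}^{\top})|^2\le\Big(\sum_{J,J'}|{\rm tr}(u_{J'}^\dagger u_J)|^2\Big)^{1/2}\Big(\sum_{J,J'}|{\rm tr}(v_{J'}^\dagger v_J)|^2\Big)^{1/2}. \tag{4}$$
This is the Cauchy-Schwarz inequality for the operators $\sum_J|u_J\rangle\langle u_J|$ and $\sum_J|\bar v_J\rangle\langle\bar v_J|$.

**Fully entangled fraction.** This quantity is $f=\max_U\langle\Phi_U|\rho_{AB}|\Phi_U\rangle$, and it gives the teleportation fidelity $(df+1)/(d+1)$ [1]. By convexity, it suffices to consider pure inputs.

Dividing the singular values evenly between two factors, write $X=X_1X_2^\top$ with $P_i=X_iX_i^\dagger$ and ${\rm tr}P_i^2=1$. Equation (4), with $u_J=U^\dagger L_JX_1$ and $v_J=L_JX_2$, gives
$$d\,f\le\sqrt{\mathcal G(P_1)\mathcal G(P_2)},\qquad \mathcal G(P)=\sum_{J,J'}|{\rm tr}(PL_{J'}^\dagger L_J)|^2. \tag{5}$$

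Up to sign, $L_{J'}^\dagger L_J$ is an ordered product with one factor per mode, taken from $\{\eta^{1-a^\dagger a},\,p\,aa^\dagger,\,\sqrt p\,a,\,\sqrt p\,a^\dagger\}$. The Hilbert-Schmidt Gram matrix of these products is the $n$th tensor power of
$$\begin{pmatrix}1+\eta^2&p\eta\\ p\eta&p^2\end{pmatrix}\oplus(p)\oplus(p).$$
This matrix has largest eigenvalue $\Lambda=1+\eta(\sqrt{1+p^2}-p)$, so $\mathcal G(P_i)\le\Lambda^n$.

Now take $n$ copies of $\alpha|00\rangle+\sqrt{1-\alpha^2}|11\rangle$ with $0\le\alpha\le1$. Then $P_1=P_2=X$. Since the $L_J$ are real, $U=\mathbb 1$ gives equality in Eq. (5):
$$d\,f=\mathcal G(X)=\big[1+2\eta\alpha(\sqrt{1-\alpha^2}-p\alpha)\big]^n. \tag{6}$$
The bracket equals $\Lambda$ at $\alpha^2=\frac12(1-p/\sqrt{1+p^2})$. Every ME input has $P_1=P_2=\mathbb 1/\sqrt d$, so its $f$ is at most the value at $\alpha^2=\frac12$. The two optima are therefore
$$\boxed{f^{\rm all}=\Big[\frac{1+\eta(\sqrt{1+p^2}-p)}{2}\Big]^n,\qquad f^{\rm ME}=\Big[\frac{1+\eta^2}{2}\Big]^n.} \tag{7}$$

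Since $\Lambda-(1+\eta^2)=\eta(\sqrt{1+p^2}-1)>0$, the advantage has no threshold in $D$. In the extremal limit $D\to M$, the ratio of the two optima tends to $[(3+\sqrt5)/5]^n$.

**One-way distillation.** Both fractions in Eq. (7) decay with $n$, so we next ask for nearly perfect entanglement. Let $\Phi_K$ be a maximally entangled state of Schmidt rank $K$. A rate $R$ is achievable if some sequence of $n$-mode inputs and protocols produces $\Phi_K$, with $K\ge e^{nR}$ and fidelity tending to one. We write $E_\to$ and $E_\leftrightarrow$ for the supremum of such rates under one-way and two-way LOCC, and a superscript gives the class of inputs. By symmetry, we may assume that one-way messages go from Alice to Bob.

Define
$$q(u)=h(\eta u)-h(pu),\qquad Q=\max_{0\le u\le1}q(u). \tag{8}$$
This is the Giovannetti-Fazio formula for the quantum capacity of amplitude damping [15]. If each input mode is independently empty with probability $u$, the channel (3) has coherent information $nq(u)$.

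The coding theorem [16] states that subspace codes transmit entanglement through a memoryless channel at any rate below its coherent information. Applied to long blocks as in Sec. II(b), it supplies codes of every rate below $Q$. Encode both halves of $\Phi_K$ in such a code, and let each observer decode. By the triangle inequality, the trace-distance error is at most twice that of one side. Hence *every rate below $Q$ is achievable without communication*, from an input whose entanglement $\ln K$ is less than $n\ln2$.

For the converse, refine Alice's instrument so that each value of her message $Z$ corresponds to one Kraus operator. If the input is mixed, give her its purification. Data processing and continuity of the coherent information [17] give
$$\ln K\le I_c+o(n),\qquad I_c=S(B|Z)-S(\bar A\bar B|Z). \tag{9}$$
Handing $\bar A$ to Alice can only increase $I_c$, so $I_c\le S(B|Z)-S(\bar B|Z)$. Since $p<\eta$, a beam splitter divides $B$ into a register $\bar B'$ equivalent to $\bar B$ and a remainder $G$. Strong subadditivity then gives
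$$I_c\le S(G|\bar B'Z)\le\sum_iS(G_i|\bar B'_i)=\sum_iq(u_i),$$
where $u_i$ is the probability that Bob's $i$th input mode is empty. Every ME input has $u_i=\frac12$. Thus
$$\boxed{E^{\rm ME}_\to\le q(\tfrac12)<Q=E^{\rm all}_\to\qquad(0<p<\tfrac12).} \tag{10}$$

To check strictness, note that $q'(\frac12)=g(1-p)-g(p)$, where $g(t)=t\ln\frac{2-t}{t}$. This difference vanishes at $p=0$ and $p=\frac12$. It is strictly convex in between, because $g''(t)=-4/[t(2-t)^2]$ and $(1-p)(1+p)^2-p(2-p)^2=\eta^3-p^3>0$. Hence $q'(\frac12)<0$.

Equation (10) uses only standard degradability arguments, and it counts only Bob's noise. We now show that an ME input also pays for Alice's noise. Let $B_0$ be Bob's input register, which is maximally mixed, and let $C_t$ be its attenuation with transmissivity $t$. For any register $W$ and any integer $m$ with $2\le m\le1/p$, splitting $C_{mp}$ into $m$ parts gives
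$$m\,S(C_p|W)\ge S(C_{mp}|W)\ge nh(mp/2)-I(W{:}B_0). \tag{11}$$
The first step is strong subadditivity and the second is data processing.

Equation (11) applies to $\bar B$, which is an attenuation of the holes of $B_0$. It also applies to $\bar A$ when $W=Z$. Indeed, up to a unitary on $B_0$, whose modes we call $c_i$, the state of $A\bar AB_0$ is
$$\prod_i\frac{\sqrt\eta+a_i^\dagger(c_i^\dagger+\sqrt p\,\bar a_i^\dagger)}{\sqrt2}\,|0\rangle .$$
In $\bar AB_0$, only the combinations $c_i^\dagger+\sqrt p\,\bar a_i^\dagger$ are occupied. For each value of $Z$, the registers $B_0$ and $\bar A$ are therefore attenuations of one state, with transmissivities $1/(1+p)$ and $p/(1+p)$. Their ratio is $p$, as required.

Put $\Delta=nh(mp/2)-I(Z{:}B_0)$. Using $I(\bar AZ{:}B_0)\le I(Z{:}B_0)+2S(\bar A|Z)$, we obtain
$$S(\bar A|Z)\ge\frac\Delta m,\qquad S(\bar B|\bar AZ)\ge\frac{\Delta-2S(\bar A|Z)}{m}. \tag{12}$$
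It follows that $S(\bar A\bar B|Z)\ge\mu\Delta$, with $\mu=2(m-1)/m^2\le1$.

Let $v=n\ln2-S(B|Z)\ge0$. The Araki-Lieb inequality gives
$$I(Z{:}B_0)=n\ln2-S(B\bar B|Z)\le v+nh(p/2).$$
Therefore $n\ln2-I_c\ge(1-\mu)v+\mu n[h(mp/2)-h(p/2)]$, and
$$E^{\rm ME}_\to\le\ln2-\frac{2(m-1)}{m^2}\big[h(mp/2)-h(p/2)\big]. \tag{13}$$

In the other direction, hashing achieves the coherent information of a state [17]. On long blocks of Bell pairs this gives $E^{\rm ME}_\to\ge h(\eta/2)-2h(p/2)$. Now let $p\to0$ and take $m=\lceil\ln(1/p)\rceil$. The maximizer in Eq. (8) tends to $\frac12$, and we find
$$\boxed{\ln2-E^{\rm ME}_\to=(1+o(1))\,p\ln\frac1p,\qquad \ln2-E^{\rm all}_\to=\big(\tfrac12+o(1)\big)\,p\ln\frac1p.} \tag{14}$$
An encoded input gives up entanglement once, and that sacrifice protects both observers. For an ME input the two losses add, whatever the choice of $V$.

**Two-way distillation.** Equation (9) does not apply when Bob may answer Alice. We replace it by a direct estimate of the fidelity, which needs two facts about fermionic correlations.

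Call an operator even if it commutes with parity. For an even $\xi\ge0$ on modes $b_i$, define
$$\Sigma_y(\xi)=\sum_{J,J'}y^{|J|+|J'|}|{\rm tr}(\xi\,b_J^\dagger b_{J'})|^2,\qquad W_j(\xi)=\sum_{|\nu|=2j}|{\rm tr}(\xi\gamma_\nu)|^2.$$
Here $y>0$, and $\gamma_\nu$ is an ordered product of distinct Majorana operators, normalized by $\gamma_a^2=1$.

*First fact.* If $\xi$ is an even state with at most $N$ particles, then, for any number of modes,
$$\Sigma_y(\xi)\le(1+y^2)^N. \tag{15}$$
If $\xi\ge0$ has exactly $N$ particles in $n$ modes, and $y^2=4x/(1-x)^2$ with $0<x<1$, then
$$\Sigma_y(\xi)=\frac{(1+y^2)^N}{(1+x)^n}\sum_{j=0}^nx^jW_j(\xi). \tag{16}$$

Equation (15) is a generating-function relative of known bounds on fermionic reduced density matrices [18]. We prove both statements with the two-copy rotation familiar from fermionic linear optics [19]. Introduce a second copy $b_i'$ of the modes, and put
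$$g_i=1+y\,(b_i^\dagger b_i'+b_ib_i'^\dagger)+y^2\,b_i^\dagger b_i\,b_i'^\dagger b_i' .$$
Each term is even and has the form $o(b_i)\,o(b_i')^\dagger$ times a power of $y$. Terms from different modes can therefore be nested without signs. Their products have the form $y^{|J|+|J'|}O(b)O(b')^\dagger$ with $O=\pm b_J^\dagger b_{J'}$, and each pair $(J,J')$ occurs once. Hence $\Sigma_y(\xi)$ is the expectation of $\prod_ig_i$ in $\xi\otimes\xi$.

Set $y=\tan\theta$, and let $\hat n_i$ count the particles in $b_i$ and $b_i'$. Checking the sectors $\hat n_i=0,1,2$ shows that
$$g_i=(1+y^2)^{\hat n_i/2}\exp[\theta(b_i^\dagger b_i'+b_ib_i'^\dagger)].$$
The exponential is a number-conserving unitary, and the two copies contain at most $2N$ particles. This proves Eq. (15).

Next, $b_i^\dagger b_i'+b_ib_i'^\dagger=\frac12(\gamma_{2i-1}\gamma'_{2i-1}+\gamma_{2i}\gamma'_{2i})$. With $x=\tan^2(\theta/2)$, the product of the exponentials is thus
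$$(1+x)^{-n}\prod_{a=1}^{2n}(1+\sqrt x\,\gamma_a\gamma_a')=(1+x)^{-n}\sum_\nu x^{|\nu|/2}\gamma_\nu\gamma_\nu'^\dagger .$$
Taking its expectation proves Eq. (16).

*Second fact.* If $\xi$ is even, ${\rm tr}\,\xi\le1$ and $0\le\xi\le\kappa\mathbb 1/d$, then for every integer $s\ge1$,
$$W_j(\xi)\le\kappa^{1/s}\big[8e\,(s!)^{1/s}\big]^j. \tag{17}$$

We follow the moment method for level-$k$ inequalities [20]. General fermionic hypercontractivity [21] would give growth $s^{2j}$. We need $s^j$, which Eq. (15) provides.

Let $\tau={\rm tr}/d$ and $H=\sum_{|\nu|=2j}{\rm tr}(\xi\gamma_\nu^\dagger)\gamma_\nu$. This operator is Hermitian, and Hölder's inequality gives
$$W_j={\rm tr}(\xi H)\le\kappa^{1/2s}\,[\tau(H^{2s})]^{1/2s}. \tag{18}$$
For $j=0$ this already gives Eq. (17). For $j\ge1$, represent $\gamma_a$ as $b_a+b_a^\dagger$ on $2n$ auxiliary modes with vacuum $\Omega$. Vacuum expectations reproduce $\tau$, so $\tau(H^{2s})=\|H^s\Omega\|^2$.

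Let $\mathcal K_i$ be the subspace with an even number of particles not exceeding $2ji$. It contains both $H^{i-1}\Omega$ and $H^i\Omega$. Each $\gamma_\nu$ is a sum of $4^j$ terms $\pm b_J^\dagger b_{\nu\setminus J}$. For a unit vector in $\mathcal K_i$, two applications of Cauchy-Schwarz and Eq. (15) with $y^2=1/(2i)$ give
$$|\langle H\rangle|^2\le W_j\,4^j\!\!\sum_{|J|+|J'|=2j}\!\!|\langle b_J^\dagger b_{J'}\rangle|^2\le W_j\,4^j\,\frac{(1+y^2)^{2ji}}{y^{2j}}\le W_j\,(8ei)^j .$$
Since $H$ is Hermitian, this bounds the squared norm of its compression to $\mathcal K_i$. Multiplying over $i=1,\dots,s$ yields $\tau(H^{2s})\le W_j^s[(8e)^ss!]^j$. Substitution into Eq. (18) proves Eq. (17).

From now on, assume $p\le10^{-4}$ and set $x=p/2$ and $s=\lceil1/(4.1p)\rceil$. Then $s>10^3$, and $s!\le e\sqrt s\,(s/e)^s$ gives $e(s!)^{1/s}\le1.01s$. Consequently $8ex(s!)^{1/s}\le4.04ps\le1$, and each term $x^jW_j$ is at most $\kappa^{1/s}$. If $\xi$ satisfies the hypotheses of Eq. (17) and has exactly $N$ particles, Eq. (16) gives
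$$\sum_{|J|=|J'|=\ell}|{\rm tr}(\xi\,a_J^\dagger a_{J'})|^2\le(n+1)\,\kappa^{1/s}\,\frac{(1+x)^{2N-n}}{(1-x)^{2(N-\ell)}(4x)^\ell}. \tag{19}$$

We can now treat an arbitrary LOCC protocol acting on the output of $\Phi_V$. It has product Kraus operators $A_k\otimes B_k$, where $A_k$ and $B_k$ are nonzero $K\times d$ matrices. Put $t_k={\rm tr}A_k^\dagger A_k$ and $t_k'={\rm tr}B_k^\dagger B_k$. Completeness gives $\sum_kt_kt_k'=d^2$. If $F$ is the final fidelity, then $\sqrt F$ is the Euclidean norm of the array
$$\langle\Phi_K|A_kL_J\otimes B_kL_{J'}|\Phi_V\rangle=\frac{{\rm tr}[A_kL_JV(B_kL_{J'})^\top]}{\sqrt{dK}},$$
indexed by $(k,J,J')$. We make two modifications, each changing this norm by $o(1)$ uniformly in $V$ and in the protocol.

First, remove from $A_k$ the singular values whose squares exceed $nt_k/K$, and do the same for $B_k$. At most $K/n$ are removed on each side. This is equivalent to replacing $\Phi_K$, in branch $k$, by a projection of it at distance at most $\sqrt{2/n}$. By completeness, the norm changes by at most $\sqrt{2/n}$. Call the truncated operators $\tilde A_k$ and $\tilde B_k$.

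Second, decompose each $L_J$ according to $\ell=|J|$ and the output particle number $N$, whose projector is $\Pi_N$. Each local input is maximally mixed, so $\ell$ and $N$ are binomial with means $np/2$ and $n(1+p)/2$. On both sides, keep only values within $n^{2/3}$ of these means. The discarded probability tends to zero, and at most $(n+1)^4$ joint sectors remain.

In one sector, apply Eq. (4) with $u_J=\tilde A_k\Pi_NL_JV$ and $v_J=\tilde B_k\Pi_{N'}L_J$. Because $V$ is unitary, it drops out:
$${\rm tr}(u_{J'}^\dagger u_J)=t_k\,p^\ell\eta^{n-N}\,{\rm tr}(\xi\,a_J^\dagger a_{J'}),\qquad \xi=\frac{\Pi_N\tilde A_k^\dagger\tilde A_k\Pi_N}{t_k}.$$
The truncation ensures that Eq. (19) applies to $\xi$ with $\kappa=nd/K$. The same holds for Bob. Summing over $k$, we bound the squared norm of the sector by
$$\frac dK\Big(\frac{nd}{K}\Big)^{1/s}e^{n\vartheta+o(n)}, \tag{20}$$
where
$$\vartheta=\frac p2\ln\frac p2+\eta\ln\eta+p\ln\Big(1+\frac p2\Big)-\ln\Big(1-\frac p2\Big)\le-h(p/2)+p^2+p^3. \tag{21}$$
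The last inequality uses $\eta\ln\eta\le-p+\frac12p^2+\frac12p^3$, $\ln(1+x)\le x$ and $-(2-x)\ln(1-x)\le2x+2x^3$.

There are only polynomially many sectors, so $F\to0$ whenever $(1+1/s)(\ln2-R)+\vartheta<0$. Since $1/s\le4.1p$, we conclude that
$$\boxed{E^{\rm ME}_\leftrightarrow\le\ln2-(1-4.1p)\,h(p/2)+p^2\qquad(p\le10^{-4}).} \tag{22}$$
Above this rate the fidelity tends to zero, for LOCC and indeed for all separable operations.

It remains to compare Eq. (22) with $Q$. Let
$$\lambda=h'(p/2)=\ln(1+2e^{\omega/T_H}),\qquad u=\tfrac12-\tfrac p4(\lambda-2).$$
Concavity gives $h(pu)\le h(p/2)-p^2\lambda(\lambda-2)/4$. We also have $\frac12-p\lambda/4\le\eta u\le\frac12$ and $h(\frac12-\epsilon)\ge\ln2-2\epsilon^2-4\epsilon^4$. Hence
$$Q\ge q(u)\ge\ln2-h(p/2)+\frac{p^2}{8}\lambda(\lambda-4)-\frac{(p\lambda)^4}{64}.$$
For $p\le10^{-4}$, we have $h(p/2)\le\frac p2(\lambda+1+p)$ and $16.4p+p^2\lambda^4/8<0.6$. Subtracting Eq. (22) then gives
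$$\boxed{Q-E^{\rm ME}_\leftrightarrow\ge\frac{p^2}{8}\big(\lambda^2-20.4\lambda-25\big)>0\qquad\text{if }\ 8\pi(M-D)\,\omega\ge21.} \tag{23}$$
Positivity holds because this condition implies $\lambda>21.69$.

Every nonextremal GHS black hole therefore has a range of frequencies in which local decoding of a non-maximally entangled input beats all two-way protocols on all ME inputs. For the parameters $M=\omega=1$ of Ref. [7], Eq. (23) covers $0\le D\le0.16$.

For comparison, the regularized relative entropy of entanglement of a Bell pair damped on one side is $h(\eta/2)-h(p)/2$ [13]. At small $p$ this exceeds $Q$ by about $(p/2)\ln2$. Equation (22) has no such first-order excess, which is what allows it to resolve the gap.

## IV. Conclusions

We have compared non-maximally entangled inputs with the entire set of maximally entangled states of $n$ Dirac modes per observer outside a GHS black hole. **(i) The teleportation optimum is non-maximal at every dilaton value:** a product of Bell-like pairs with $\alpha^2=\frac12(1-p/\sqrt{1+p^2})$ is globally optimal, and its fully entangled fraction exceeds that of every ME input by a factor exponential in $n$. **(ii) Maximal entanglement is strictly suboptimal for one-way distillation:** this holds at every nonzero temperature, and the loss is asymptotically doubled at low temperature. **(iii) Two-way communication does not close the gap when $\omega\ge21T_H$:** an encoded input yields more entanglement without any communication.

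These results assume the single-mode approximation and a common frequency for the two observers. The gap certified in (iii) is linear in $n$ but numerically very small, of order $p^2\ln^2p$ per mode. Its proof relies on anticommutation, and we make no such claim for modes modelled as commuting qubits. We have not determined whether the two-way gap persists for $\omega<21T_H$, or whether the factor of two in (ii) survives two-way communication.
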